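# On homogenization of space-time dependent and degenerate random flows: how much control each scaling needs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rhodes proved homogenization for diffusions with degenerate random coefficients oscillating at scales $\varepsilon^\alpha$ in time and $\varepsilon^\beta$ in space. He assumed that a time independent matrix controls the diffusion matrix $a$ and its time derivative. We remove the condition on time derivatives for all scalings and determine how much control is needed. None is needed if $\alpha\le\beta$, and a qualitative local control suffices if $\alpha<2\beta$. If $\alpha\ge2\beta$, the control can be replaced by integrability of $a^{-1}$. Smooth counterexamples show that in dimension $d\ge 2$ both thresholds and the integrability condition are sharp. In particular, a bounded, positive, space-time ergodic conductivity need not satisfy even an annealed invariance principle at the diffusive scaling.

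## 1. Introduction

Fix $\alpha,\beta>0$ and write $f^\varepsilon(t,x)=f(t/\varepsilon^\alpha,x/\varepsilon^\beta,\omega)$ for a stationary random field $f$. This paper concerns the limit, as $\varepsilon\to0$, of the diffusion
$$X^\varepsilon_t=\varepsilon^{-\beta}\int_0^tb^\varepsilon(r,X^\varepsilon_r)\,dr+\int_0^t\sigma^\varepsilon(r,X^\varepsilon_r)\,dB_r \tag{1}$$
and of the solution of
$$\partial_tz_\varepsilon=\tfrac12\operatorname{trace}(a^\varepsilon\nabla^2z_\varepsilon)+\varepsilon^{-\beta}b^\varepsilon\cdot\nabla z_\varepsilon+(\varepsilon^{-\beta}c^\varepsilon+q^\varepsilon)z_\varepsilon,\qquad z_\varepsilon(0,\cdot)=f. \tag{2}$$
The matrix $a=\sigma\sigma^*$ may degenerate. The unscaled generator has the divergence form
$$L=\tfrac12e^{2V}\operatorname{div}\big(e^{-2V}(a+H)\nabla\big),$$
with $H$ antisymmetric and $V$ independent of time.

Rhodes proved convergence in probability with respect to the medium, in [16] for $\alpha=2\beta$ and in [17] for the other scalings. His main assumption is that some time independent matrix $\tilde a$ satisfies
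$$m\tilde a\le a\le M\tilde a,\qquad |H|,\ |\partial_ta|,\ |\partial_tH|\le M\tilde a. \tag{3}$$
In static reversible media no lower bound on $a$ is needed [8, 12]. It is therefore natural to ask whether $\tilde a$ can be dispensed with, keeping only the domination of $H$ and $c$ by $a$ itself. For $d\ge2$ we show that this is possible if and only if $\alpha\le\beta$. The results are summarized below; none requires a bound on time derivatives in terms of $\tilde a$.

| Scaling | Homogenization holds under | Counterexample |
|---|---|---|
| $\alpha\le\beta$ | no control | none exists |
| $\beta<\alpha<2\beta$ | local control, for instance $a$ invertible | without control ($d\ge2$) |
| $\alpha=2\beta$ | $m\tilde a\le a\le M\tilde a$, or $a^{-1}\in L^1$ | $a^{-1}\in L^p$ for all $p<1$ ($d\ge2$) |
| $\alpha>2\beta$ | $m\tilde a\le a\le M\tilde a$, or $a^{-1}\in L^1$ | $a^{-1}\in L^p$ for all $p<1$ ($d\ge1$) |

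Later work on degenerate time dependent media has concentrated on $\alpha=2\beta$. For lattice walks, quenched invariance principles hold under higher moment conditions [1], or under moment conditions on the time an edge needs to accumulate unit conductance [6, 7]. In dimension one, Biskup [5] showed that first positive and negative moments suffice, and are in general needed for a nondegenerate Brownian limit. Fehrman [10] treats uniformly elliptic media with a square integrable stream matrix. Lau [14] obtains quantitative results under coarse-grained ellipticity and decorrelation. For static nonreversible walks, Tóth [19] recently proved a central limit theorem in probability with integrable inverse conductances. Our positive results give convergence in probability, as in [17], so they do not contain the quenched or quantitative statements. Our counterexamples exclude every limit, degenerate or not. We know of no earlier such example for bounded symmetric coefficients at the diffusive scaling.

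The proofs follow the resolvent method of [12], in the form used in [17]. The joint spectral resolution in Section 4.3 is Rhodes's; applying it directly to the flux is close in spirit to the relaxed sector condition of [11]. Truncation of a sublinear corrector, used in Section 4.4, is a known device for divergence-free drifts; see [10, 15, 19]. The counterexamples modify a medium on rarer and rarer sets, as Barlow, Burdzy and Timár [3] did to separate quenched from annealed limits. The critical example also uses sequential laminates [18].

Section 2 states the results. Section 3 studies the environment process and Section 4 the correctors. Section 5 proves an ergodic theorem, and Section 6 completes the homogenization. The counterexamples are in Section 7.

## 2. Notations, setup and main results

Let $(\tau_{t,x})$ be a jointly measurable, stochastically continuous, measure preserving and ergodic action of $\mathbb R\times\mathbb R^d$ on a probability space $(\Omega,\mathcal G,\mu)$. We use the same letter for a function on $\Omega$ and for its realizations $f(t,x)=f(\tau_{t,x}\omega)$. The generators of the action are $D_t$ and $D=(D_1,\dots,D_d)$, and $T_tf=f\circ\tau_{t,0}$. Let $\mathcal C$ be the algebra of functions whose realizations are $C^2$, with derivatives of order $0,1,2$ bounded by a deterministic constant. It contains all mollifications of bounded functions.

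The function $V$ is time independent, $V$ and $DV$ are bounded, and $d\pi=e^{-2V}d\mu$ is a probability measure. The norm and inner product of $L^2(\pi)$ are $|\cdot|_2$ and $(\cdot,\cdot)_2$. Put $\operatorname{div}_VF=e^{2V}\operatorname{div}(e^{-2V}F)$. We say that a bounded function $h$ *has flux* $g\in L^\infty(\Omega;\mathbb R^d)$ if $h=\frac12\operatorname{div}_V(\sigma g)$, that is,
$$(h,\psi)_2=-\tfrac12(g,\sigma^*D\psi)_2,\qquad\psi\in\mathcal C.$$

**Assumption 2.1 (Regularity and structure).**

- $\sigma$ and $b$ are bounded and have globally Lipschitz realizations. By ergodicity, the Lipschitz constants are deterministic.
- $H=\sigma K\sigma^*$ with $K$ bounded and antisymmetric, and $b_i$ has flux $g_i=(I+K)\sigma^*e_i$.
- $c$ and $q$ are bounded and have continuous realizations, and $c$ has a flux $g_0$.

The condition on $b$ expresses the divergence form of $L$. Since $\sigma$ is Lipschitz, $\sigma^*D$ is closable on $\mathcal C$. Denote its closure by $\nabla^\sigma$, its domain by $\mathbb H$, and the closure of its range by $\mathbb D$.

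**Assumption 2.2 (Ergodicity).** If $u\in\mathbb H$ and $\nabla^\sigma u=0$, then $u$ is invariant under space translations.

This is automatic when $a$ is everywhere invertible. We consider three kinds of control.

- **(L)** $m\tilde a\le a\le M\tilde a$, where $\tilde a$ is bounded, symmetric and time independent, $M$ is a constant, and $m$ is a *function* with continuous positive realizations.
- **(U)** The same holds with a constant $m>0$.
- **(I)** The realizations of $a$ are everywhere invertible and $\mu(|a^{-1}|)<\infty$.

Condition (L) involves no moment of $1/m$. It holds with $\tilde a=I$ whenever $a$ is everywhere invertible, so each of (U) and (I) implies it.

**Theorem 2.3.** *Let Assumptions 2.1 and 2.2 hold, together with one of the following:*

1. *$\alpha\le\beta$;*
2. *$\beta<\alpha<2\beta$ and* (L)*;*
3. *$\alpha\ge2\beta$, and* (U) *or* (I)*.*

*Then the law of $X^\varepsilon$ in $C(\mathbb R_+;\mathbb R^d)$ converges, in $\mu$-probability, to that of a Brownian motion with the deterministic, possibly degenerate, covariance $A$ of (12).*

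**Theorem 2.4.** *Under the same hypotheses, let $f$ be bounded and continuous, and let $z_\varepsilon$ be the Feynman–Kac solution of (2). For each $(t,x)$, $z_\varepsilon(t,x)$ converges in $\mu$-probability to $\bar z(t,x)$, where*
$$\partial_t\bar z=\tfrac12\operatorname{trace}(A\nabla^2\bar z)+C\cdot\nabla\bar z+U\bar z,\qquad\bar z(0,\cdot)=f.$$
*Here $A,C,U$ are given by (12) for the time reversed action $\tau_{-t,x}$. Among the scalings covered, they depend only on the sign of $\alpha-2\beta$.*

These statements contain Theorems 2.5 and 2.6 of [17]. Indeed, under (U), the conditions imposed there on $H$ and $c$ give bounded $K$ and $g_0$, and the ergodicity assumption there is Assumption 2.2.

**Theorem 2.5.** *Take $V=0$ and $H=0$. In each of the following cases there is a medium satisfying Assumptions 2.1 and 2.2, with all derivatives of $\sigma$ bounded, for which the annealed law of $X^\varepsilon$ has no limit:*

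- *(a) $\alpha>2\beta$ and $d\ge1$;*
- *(b) $\alpha=2\beta$ and $d\ge2$;*
- *(c) $\beta<\alpha<2\beta$ and $d\ge2$.*

*Moreover, let $\Phi\ge0$ be any nondecreasing function with $\Phi(s)/s\to0$ at infinity. In cases (a) and (b), $a$ can be chosen scalar, with $0<a\le1$ and $\mu(\Phi(1/a))<\infty$.*

We make no sharpness claim for $d=1$ and $\beta<\alpha\le2\beta$.

## 3. Environment as seen from the particle

Throughout, put
$$\lambda=\varepsilon^{2\beta},\qquad\theta=\varepsilon^{2\beta-\alpha}.$$
We realize $X^\varepsilon_t$ as $\sqrt\lambda\,\bar X_{t/\lambda}$, where $d\bar X_t=b(\theta t,\bar X_t)dt+\sigma(\theta t,\bar X_t)dB_t$ and $\bar X_0=0$. The environment process $Y_t=\tau_{\theta t,\bar X_t}\omega$ is Markov. Let $P_t$ be its semigroup, and write $\mathbb P_\pi$, $\mathbb E_\pi$ when $\omega$ has law $\pi$. On $\mathcal C$ its generator is $G=L+\theta D_t$, and
$$-(L\varphi,\psi)_2=\tfrac12\big((I+K)\nabla^\sigma\varphi,\nabla^\sigma\psi\big)_2,\qquad\varphi\in\mathcal C,\ \psi\in\mathbb H. \tag{4}$$
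By mollification, every measurable function has a version measurable for the $\sigma$-field generated by $\mathcal C$. We use such versions.

**Lemma 3.1.** *The measure $\pi$ is invariant, and $\mathcal C$ is a core for the generator of $P_t$ in $L^2(\pi)$.*

**Proof.** Mollify $\sigma$ and $b$ in $(t,x)$ at scale $1/k$ with an even kernel. The resulting $\sigma_k,b_k$ converge uniformly, their first derivatives are $O(1)$, and their second derivatives are $O(k)$. Also $k|\sigma_k-\sigma|_2\to0$, because $\sigma$ has first derivatives in $L^2$ and the kernel has vanishing first moments. Let $G_k$ and $P^k_t$ be the corresponding generator and semigroup.

For $h\in\mathcal C$ put $u_k=\int_0^\infty e^{-\gamma t}P^k_th\,dt$. The first two derivatives of the stochastic flow with respect to its starting point in $\mathbb R^{1+d}$ solve linear equations [13]. By Gronwall's lemma, the first has $L^4$ norm $O(e^{\gamma_0t})$ and the second has $L^2$ norm $O(ke^{2\gamma_0t})$, where $\gamma_0$ depends only on the Lipschitz constants. So for $\gamma>2\gamma_0$ we have $u_k\in\mathcal C$, $(\gamma-G_k)u_k=h$, $Du_k=O(1)$ and $D^2u_k=O(k)$. Consequently
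$$(\gamma-G)u_k\to h\quad\text{in }L^2(\pi). \tag{5}$$

By (4), $\pi(Gu_k)=0$. Moreover $u_k\to\int_0^\infty e^{-\gamma t}P_th\,dt$ boundedly. Hence $\gamma\int_0^\infty e^{-\gamma t}\pi(P_th)\,dt=\pi(h)$ for all large $\gamma$, which proves invariance. Thus $P_t$ is a strongly continuous contraction semigroup on $L^2(\pi)$. By Itô's formula its generator extends $G|_{\mathcal C}$, and by (5) $\mathcal C$ is a core. ∎

The next bound is the analogue of [17, (44)].

**Lemma 3.2.** *If $h$ has flux $g$, then for $s\in\mathbb R$,*
$$\mathbb E_\pi\exp\Big(s\int_0^th(Y_r)\,dr\Big)\le\exp\big(s^2\|g\|_\infty^2t/2\big).$$

**Proof.** For $\varphi\in\mathcal C$,
$$((G+sh)\varphi,\varphi)_2=-\tfrac12|\nabla^\sigma\varphi|_2^2-s(g\varphi,\nabla^\sigma\varphi)_2\le\tfrac12s^2\|g\|^2_\infty|\varphi|_2^2.$$
By Lemma 3.1, this bounds the norm of the Feynman–Kac semigroup generated by $G+sh$. ∎

## 4. Resolvent equation

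### 4.1. Setup

Let $h$ have flux $g$. By Lemma 3.1 we can choose $u=u_\varepsilon\in\mathcal C$ with
$$\lambda u-Gu=h+r_\varepsilon,\qquad|r_\varepsilon|_2\le\lambda.$$
Put $\xi_\varepsilon=\nabla^\sigma u$ and $j_\varepsilon=(I+K)\xi_\varepsilon+g$. Testing with $u$ gives
$$2\lambda|u|_2^2+|\xi_\varepsilon|_2^2=-(g,\xi_\varepsilon)_2+2(r_\varepsilon,u)_2. \tag{6}$$
So $\sqrt\lambda u$, $\xi_\varepsilon$ and $j_\varepsilon$ are bounded in $L^2$, and $(r_\varepsilon,u)_2\to0$. Testing with $\psi\in\mathbb H$ gives
$$2\theta(D_tu,\psi)_2=(j_\varepsilon,\nabla^\sigma\psi)_2+(\rho_\varepsilon,\psi)_2,\qquad|\rho_\varepsilon|_2=O(\sqrt\lambda), \tag{7}$$
where $\rho_\varepsilon=2\lambda u-2r_\varepsilon$. Assumption 2.2 has not been used so far.

**Proposition 4.1.** *Under the hypotheses of Theorem 2.3, $\lambda|u|_2^2\to0$ and $\xi_\varepsilon$ converges strongly in $L^2$. The limit depends on $(\alpha,\beta)$ only through the sign of $\alpha-2\beta$.*

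The proof occupies the rest of this section and rests on the following criterion.

**Lemma 4.2.** *Let $\mathcal V$ be a linear space of pairs $(\xi,j)$ of $L^2$ vector fields on which $(\xi,j)_2=0$. Suppose that $\mathcal V$ contains every weak limit point of $(\xi_\varepsilon,j_\varepsilon)$. Then $\lambda|u|_2^2\to0$, and $(\xi_\varepsilon,j_\varepsilon)$ converges strongly to the unique pair in $\mathcal V$ with $j=(I+K)\xi+g$.*

**Proof.** The difference of two such pairs has the form $(\zeta,(I+K)\zeta)\in\mathcal V$, so $|\zeta|_2^2=0$. Hence the whole family converges weakly. The limit satisfies $|\xi|_2^2=-(g,\xi)_2$, so (6) gives $2\lambda|u|_2^2+|\xi_\varepsilon|_2^2\to|\xi|_2^2$. Weak lower semicontinuity of the norm finishes the proof. ∎

Let $(\xi,j)$ be a weak limit along a subsequence. In each case we exhibit a space $\mathcal V$ that depends on $(\alpha,\beta)$ only through the sign of $\alpha-2\beta$.

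### 4.2. The case $\alpha<2\beta$

Here $\theta\to0$, and we take $\mathcal V=\mathbb D\times\mathbb D^\perp$. We must prove that $j\perp\mathbb D$.

**Lemma 4.3.** *Let $v\in\mathbb H$ satisfy $\nabla^\sigma v=0$ and $(v,D_t\psi)_2=0$ for every space invariant $\psi\in\mathcal C$. Then $v$ is constant.*

**Proof.** By Assumption 2.2, $T_tv-v$ is space invariant. It is also orthogonal to the space invariant elements of $\mathcal C$, which are dense among space invariant functions. So $T_tv=v$, and ergodicity applies. ∎

*Suppose $\alpha\le\beta$.* Then $\theta\le\sqrt\lambda$, so $\theta u$ is bounded in $L^2$. Let $v$ be a weak limit point. Since $\theta\xi_\varepsilon\to0$, we have $\nabla^\sigma v=0$. By (7),
$$-2(v,D_t\psi)_2=(j,\nabla^\sigma\psi)_2,\qquad\psi\in\mathcal C.$$
Lemma 4.3 shows that $v$ is constant. The left side therefore vanishes, and $j\perp\mathbb D$.

*Suppose* (L). Now $\theta u$ need not be bounded, so we estimate its time increments locally. Put $\tilde\nabla=\tilde a^{1/2}D$, which commutes with $T_t$. Write $\sigma=\tilde a^{1/2}S$ with $|S|\le\sqrt M$, and put $J_\varepsilon=Sj_\varepsilon$ and $J=Sj$.

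Fix $s\in(0,1]$ and let $v=\theta(T_su-u)$. Apply (7) to $T_{-t}\psi$ and integrate over $t\in[0,s]$. For $\psi\in\bigcap_i\operatorname{Dom}(D_i)$ we get
$$2(v,\psi)_2=\Big(\int_0^sT_tJ_\varepsilon\,dt,\tilde\nabla\psi\Big)_2+O(\sqrt\lambda)|\psi|_2. \tag{8}$$
For $N\ge1$ and $\delta>0$ define the cutoff
$$\eta=1\wedge N^{-1}\inf\{|x|:\ m(0,x)\wedge m(s,x)<\delta\}.$$
Then $|D\eta|\le1/N$, and $\eta\to1$ almost surely as $\delta\to0$. On $\{\eta>0\}$ both $m$ and $T_sm$ are at least $\delta$, so
$$|\eta\tilde\nabla v|_2\le2\theta\delta^{-1/2}|\xi_\varepsilon|_2\to0.$$

Taking $\psi=\eta^2v$ in (8) gives
$$2|\eta v|_2^2\le o(1)+(C_0/N+o(1))|\eta v|_2,$$
with $C_0$ independent of $N$ and $\delta$. Thus $\limsup|\eta v|_2\le C_0/N$. Taking next $\psi=\eta\varphi$ with $\varphi\in\mathcal C$, we obtain
$$\Big|\Big(\int_0^sT_tJ\,dt,\eta\tilde\nabla\varphi\Big)_2\Big|\le C_\varphi/N.$$
Let $\delta\to0$ and then $N\to\infty$. Finally divide by $s$ and let $s\to0$. This yields $(j,\nabla^\sigma\varphi)_2=(J,\tilde\nabla\varphi)_2=0$.

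### 4.3. The case $\alpha\ge2\beta$ under (U)

The form $\pi(D\psi\cdot\tilde aD\psi)$ is equivalent to $|\nabla^\sigma\psi|_2^2$ and is invariant under $T_t$. Its closure is therefore $|\Lambda\psi|_2^2$, where $\Lambda\ge0$ is self-adjoint, has domain $\mathbb H$ and commutes with $T_t$. The map $\nabla^\sigma\psi\mapsto\Lambda\psi$ extends to an isomorphism from $\mathbb D$ onto $\overline{\operatorname{Ran}\Lambda}$.

To a pair $(\xi,j)\in\mathbb D\times L^2$ associate $y,F\in\overline{\operatorname{Ran}\Lambda}$ as follows: $y$ is the image of $\xi$, and $(F,\Lambda\psi)_2=(j,\nabla^\sigma\psi)_2$ for all $\psi\in\mathbb H$. These maps are bounded and linear, and $(\xi,j)_2=(y,F)_2$.

Let $\Pi_n$ be the joint spectral projection onto $\{1/n\le\Lambda\le n,\ |D_t|\le n\}$. The operator $\Theta_n=2\Lambda^{-2}D_t\Pi_n$ is bounded and skew-adjoint. Testing (7) with the range of $\Lambda^{-1}\Pi_n$ gives
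$$\theta\,\Theta_ny_\varepsilon=\Pi_nF_\varepsilon+o(1)\quad\text{in }L^2.$$
Hence, for every $n$, the weak limit satisfies:

- if $\theta=1$, then $\Pi_nF=\Theta_ny$;
- if $\theta\to\infty$, then $\Theta_ny=0$ and $\Pi_nF\perp\ker\Theta_n$.

Let $\mathcal V$ be defined by these linear relations. In either case they imply $(y,\Pi_nF)_2=0$, and letting $n\to\infty$ gives $(y,F)_2=0$.

### 4.4. The case $\alpha\ge2\beta$ under (I)

**Lemma 4.4.** *Let $Z\in L^1$ and $J\in L^2$ be vector fields with $\mu(Z)=0$ and $Z\cdot J\in L^1$. Suppose that almost every realization of $Z$ is curl free and locally square integrable, and that*
$$2\partial_tZ+\nabla\operatorname{div}_VJ=0 \tag{9}$$
*in distributions. Then $\pi(Z\cdot J)=0$.*

**Proof.** Write $f_R(t,x)=f(R^2t,Rx)$ for a stationary field $f$, and put $w=e^{-2V}$. Apply the mean ergodic theorem on rational boxes to $f$ and to $|f|1_{|f|>k}$, $k\in\mathbb N$. We find a sequence $R\to\infty$ along which, almost surely, $f_R\rightharpoonup\mu(f)$ weakly in $L^1_{\rm loc}$ for $f=Z,\ w,\ wJ,\ wZ\cdot J$. Fix such a realization.

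By (9) and Poincaré's lemma there is $\chi$ with $\nabla\chi=Z$ and $2\partial_t\chi=-\operatorname{div}_VJ$. Locally, $\chi\in L^2_tH^1_x$ and $\partial_t\chi\in L^2_tH^{-1}_x$. Let $\chi^R$ be $R^{-1}\chi(R^2t,Rx)$ minus its mean on the unit cube $\mathcal Q$. Then
$$\nabla\chi^R=Z_R,\qquad2\partial_t(w_R\chi^R)+\operatorname{div}(w_RJ_R)=0. \tag{10}$$

Let $\varrho_\delta$ be a spatial mollifier. The function $\varrho_\delta*(w_R\chi^R)/(\varrho_\delta*w_R)$ is within $O(\delta)$ of $\chi^R$ in $L^1(\mathcal Q)$, uniformly in $R$. By (10), for fixed $\delta$ its space-time gradient is bounded in $L^1(\mathcal Q)$. So $(\chi^R)$ is relatively compact in $L^1(\mathcal Q)$. Passing to the limit in (10) shows that any limit point has zero space and time derivatives. Thus $\chi^R\to0$ in $L^1(\mathcal Q)$.

The local regularity of $\chi$ justifies the chain rule
$$2\partial_t\big(w_R(1-\cos\chi^R)\big)+\operatorname{div}\big(w_RJ_R\sin\chi^R\big)=(wZ\cdot J)_R\cos\chi^R.$$
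By equi-integrability, the left side tends to $0$ and the right side to $\pi(Z\cdot J)$, in distributions on $\mathcal Q$. ∎

To a pair $(\xi,j)$ associate $Z=(\sigma^*)^{-1}\xi$ and $J=\sigma j$, so that $Z\cdot J=\xi\cdot j$. By (I), $Z\in L^1$, and its realizations are locally square integrable because $\sigma^{-1}$ is locally bounded. For our weak limit, $Du\rightharpoonup Z$ in $L^1$, so $Z$ is curl free and $\mu(Z)=0$. Equation (7) reads
$$2\theta D_tu+\operatorname{div}_V(\sigma j_\varepsilon)=\rho_\varepsilon.$$

If $\theta=1$, taking the gradient and passing to the limit gives (9).

If $\theta\to\infty$, the same operation gives $\partial_tZ=0$. Let a bar denote conditional expectation on the time invariant $\sigma$-field. It annihilates $D_tu$ and commutes with $\operatorname{div}_V$, so $\operatorname{div}_V\bar J=0$. Thus $(Z,\bar J)$ satisfies (9), and $Z\cdot\bar J=\overline{Z\cdot J}$ is integrable.

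In each case, let $\mathcal V$ consist of the pairs for which $Z$ is curl free and centered and the relations just obtained hold. Lemma 4.4 gives $(\xi,j)_2=0$ on $\mathcal V$. This completes the proof of Proposition 4.1. ∎

## 5. Ergodic theorem

**Proposition 5.1.** *Under Assumptions 2.1 and 2.2, for all $\alpha,\beta>0$ and $f\in L^1$,*
$$\mathbb E_\pi\Big|\lambda\int_0^{t/\lambda}f(Y_s)\,ds-t\pi(f)\Big|\to0.$$

**Proof.** By invariance and density, assume $f\in L^2$ and $\pi(f)=0$. Choose $v\in\mathcal C$ with $v-\lambda^{-1}Gv=f+r$ and $|r|_2\le\lambda$. Then
$$|v|_2^2+(2\lambda)^{-1}|\nabla^\sigma v|_2^2=(f+r,v)_2.$$
So $v$ is bounded in $L^2$, $\nabla^\sigma v\to0$, and $\pi(v)=\pi(r)\to0$. For space invariant $\psi\in\mathcal C$, the equation gives $(v,D_t\psi)_2=O(\lambda/\theta)=O(\varepsilon^\alpha)$. By Lemma 4.3, $v\rightharpoonup0$, so both terms on the left of the energy identity tend to $0$. By Itô's formula,
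$$\lambda\int_0^{t/\lambda}f(Y_s)\,ds=\lambda\int_0^{t/\lambda}(v-r)(Y_s)\,ds+v(Y_0)-v(Y_{t/\lambda})+\int_0^{t/\lambda}\nabla^\sigma v(Y_s)\cdot dB_s,$$
and each term on the right tends to $0$ in $L^2(\mathbb P_\pi)$. ∎

## 6. Invariance principle and limit equation

With the notation of Section 4.1, Itô's formula gives
$$\begin{aligned}\sqrt\lambda\int_0^{t/\lambda}h(Y_s)\,ds={}&\sqrt\lambda\int_0^{t/\lambda}\xi_\varepsilon(Y_s)\cdot dB_s+\sqrt\lambda\,\big(u(Y_0)-u(Y_{t/\lambda})\big)\\&+\sqrt\lambda\int_0^{t/\lambda}(\lambda u-r_\varepsilon)(Y_s)\,ds.\end{aligned}\tag{11}$$
By Proposition 4.1, the last two terms vanish in $L^2(\mathbb P_\pi)$, and $\xi_\varepsilon$ may be replaced by its limit. Denote this limit by $\xi_i$ for $h=b_i$ and by $\xi_0$ for $h=c$. Put $\Gamma_i=\sigma^*e_i+\xi_i$ for $1\le i\le d$, $\Gamma_0=\xi_0$, and
$$A_{ik}=(\Gamma_i,\Gamma_k)_2,\qquad C_i=(\Gamma_i,\Gamma_0)_2,\qquad U=\tfrac12|\Gamma_0|_2^2+\pi(q). \tag{12}$$

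**Proof of Theorem 2.3.** Let $Q^\varepsilon_t=\int_0^{t/\lambda}(\sqrt\lambda\,c+\lambda q)(Y_s)\,ds$. By (11) and Proposition 5.1,
$$(X^\varepsilon_t,\ Q^\varepsilon_t-t\pi(q))=M^\varepsilon_t+\mathcal R^\varepsilon_t,$$
where $M^\varepsilon$ is the martingale with components $\sqrt\lambda\int_0^{t/\lambda}\Gamma_i(Y_s)\cdot dB_s$, and $\mathcal R^\varepsilon_t\to0$ in $L^1(\mathbb P_\pi)$ for each $t$. By Proposition 5.1, the brackets of $M^\varepsilon$ converge in $L^1$ to $t(\Gamma_i,\Gamma_k)_2$.

Continuous martingales started at $0$, whose brackets converge in probability to a deterministic linear function, converge to the corresponding Brownian motion [9, Theorem 7.1.4]. So $M^\varepsilon$ is tight. The pair $(X^\varepsilon,Q^\varepsilon)$ is tight by Lemma 3.2 and Kolmogorov's criterion. Hence $\mathcal R^\varepsilon\to0$ locally uniformly in $\mathbb P_\pi$-probability.

Every sequence $\varepsilon\to0$ has a subsequence along which, for almost every fixed $\omega$, the remainder and the brackets converge in probability. Applying the martingale theorem for fixed $\omega$ proves the convergence of the law of $(X^\varepsilon,Q^\varepsilon)$ in $\mu$-probability. ∎

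**Proof of Theorem 2.4.** The Feynman–Kac formula for (2) runs through the medium backwards from time $t$. By stationarity, $z_\varepsilon(t,x)$ has the same law under $\mu$ as the quenched expectation $\mathbb E[f(x+X^\varepsilon_t)e^{Q^\varepsilon_t}]$ for the action $\tau_{-t,x}$. That action satisfies the same hypotheses.

By Lemma 3.2, $\sup_\varepsilon\mathbb E_\pi e^{2Q^\varepsilon_t}<\infty$. We may therefore truncate the exponential and use the joint convergence just proved. The Gaussian shift formula identifies the limit as $e^{Ut}\,\mathbb Ef(x+Ct+A^{1/2}B_t)=\bar z(t,x)$. The last assertion follows from Proposition 4.1. ∎

## 7. Counterexamples

### 7.1. The common scheme

From now on $V=0$ and $K=0$, so $\pi=\mu$. Consider
$$W(\varepsilon)=2\,\mathbb E_\mu\Big(\int_0^\infty e^{-t}\,e_1\cdot X^\varepsilon_t\,dt\Big)^2.$$
By Lemma 3.2 and Kolmogorov's criterion, all moments of $T^{-1/2}\sup_{t\le T}|X^\varepsilon_t|$ are bounded in terms of $\|\sigma\|_\infty$ and $d$. So $W$ converges if the annealed laws do. We shall construct media with
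$$\liminf_{\varepsilon\to0}W(\varepsilon)\le\tfrac14,\qquad\limsup_{\varepsilon\to0}W(\varepsilon)\ge\tfrac34. \tag{13}$$

Take $h=b_1$, so that $j_\varepsilon=\sigma^*(e_1+Du)$. On integrating (11) against $e^{-t}dt$, the terms containing $u$ reduce to $\sqrt\lambda u(Y_0)$, which is orthogonal to the martingale. Hence
$$W(\varepsilon)=|j_\varepsilon|_2^2+2\lambda|u|_2^2+o(1). \tag{14}$$

The moment bounds and pathwise uniqueness also give a stability property. Given $\varepsilon$, a bound on $\sigma$ and a tolerance, there are a space-time box $\mathcal Q$ and $p>0$ such that two media agreeing on $\mathcal Q$ with probability at least $1-p$ have values of $W(\varepsilon)$ within that tolerance.

Each construction produces uniformly bounded smooth fields $\sigma_n$, with observables $W_n$, as follows.

- At stage $n$ we record one or two scales $\varepsilon\le1/n$ at which $W_n(\varepsilon)<1/4$ or $W_n(\varepsilon)>3/4$. Both kinds occur infinitely often.
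- For any prescribed box and any $p>0$, $\sigma_{n+1}$ can be made to agree with $\sigma_n$ on that box with probability at least $1-p$.

Choose the boxes increasing to $\mathbb R^{1+d}$ and the probabilities decreasing fast enough. By Borel–Cantelli, $\sigma_n$ is almost surely eventually constant on each compact set. By stability, the limit $\sigma$ satisfies $|W-W_n|\le1/n$ at the scales recorded at stage $n$. This gives (13).

The modifications use cutoffs that vary as slowly as we wish, so each derivative of $\sigma_n$ can be kept bounded uniformly in $n$. In cases (a) and (b) we start from $a_0=1$ and also arrange that
$$\mu\big(\Phi(1/a_n)\,1_{a_n\ne a_{n-1}}\big)\le2^{-n}, \tag{15}$$
which implies $\mu(\Phi(1/a))\le\Phi(1)+1$.

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\langle\cdot\rangle$ denote the mean of a periodic function. A *barrier of width* $\delta$ is a smooth $\phi:\mathbb T\to[\delta/10,1]$ that equals $1$ outside an arc of length $\delta$ and equals $\delta/10$ on an arc of length $\delta/2$. It satisfies
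$$\langle\phi\rangle\ge1-\delta,\qquad\langle1/\phi\rangle^{-1}\le\tfrac15.$$

### 7.2. The case $\alpha>2\beta$

On $\Omega=\mathbb T^{\mathbb N}$ with Haar measure, let $\tau_{t,x}$ add $(x_1-v_kt)/L_k$ to $\omega_k$. Put $a_n=\prod_{k\le n}\phi_k(\omega_k)$ and $\sigma_n=\sqrt{a_n}\,I$, where $\phi_k$ is a barrier of width $\delta_k$ and $\sum\delta_k<1/4$. The numbers $v_k/L_k$ will be rationally independent, so the action is ergodic.

Each $a_n$ is uniformly elliptic. Let $\bar a_n$ be its time average and $\kappa=\mu(1/\bar a_n)^{-1}$. The field $Z=(\kappa/\bar a_n-1)e_1$, with $J=a_n(e_1+Z)$, satisfies the relations of Section 4.4. By Lemma 4.2 and (14), $W_n(\varepsilon)\to\kappa$.

At stage $n$, take $\delta_n$ small and then $L_n$ large. Condition (15) holds because its left side is at most $\delta_n\Phi(10\|1/a_{n-1}\|_\infty/\delta_n)$.

First set $v_n=0$. The action on the first $n$ coordinates is still ergodic and $\bar a_n=\mu(a_{n-1})\phi_n$, so $\kappa\le1/5$. Record a scale with $W_n<1/4$. At this fixed scale, $W_n$ is continuous in $v_n$. So the inequality persists for a small $v_n\ne0$ that keeps rational independence. Now $\bar a_n=\prod_{k\le n}\langle\phi_k\rangle>3/4$, and we record a second scale with $W_n>3/4$. This proves (a).

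### 7.3. The case $\alpha=2\beta$

The construction exploits the fact that a symmetric time dependent field can have a nonsymmetric homogenized matrix. Once the antisymmetric part is large, adding resistance across the $e_1$ direction *increases* the diffusivity along $e_1$.

All periods below are rational. For a bounded, uniformly elliptic, periodic matrix field $\mathsf a(t,x)$, not necessarily symmetric, define $\hom\mathsf a$ by
$$(\hom\mathsf a)p=\langle\mathsf a\nabla w\rangle,\qquad2\partial_tw+\operatorname{div}(\mathsf a\nabla w)=0,\qquad w-p\cdot x\ \text{periodic}.$$
This matrix is unchanged by parabolic rescaling of $\mathsf a$. For a smooth, positive, periodic scalar medium $a$, Lemma 4.2 and (14) give $W\to(\hom a)_{11}$. We use two standard facts [4, 20].

**(H1)** If $\mathsf a_k\to\mathsf a$ almost everywhere, with common periods and ellipticity bounds, then $\hom\mathsf a_k\to\hom\mathsf a$.

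**(H2)** Let $\mathsf a(t,x;s,y)=\sum_if_i(t,x)\mathsf a_i(s,y)$ be a uniformly elliptic finite sum. Suppose all factors are bounded and periodic, and each $f_i$ is continuous or piecewise constant on polyhedra. Then, as the integer $N\to\infty$,
$$\hom\big[\mathsf a(t,x;N^2t,Nx)\big]\to\hom\big[\hom_{s,y}\mathsf a(t,x;\cdot)\big].$$

The first follows from the energy estimate. The second is locally periodic homogenization, with convergence of fluxes, applied to the cell solutions.

**Lemma 7.1 (Adding resistance on a rare set).** *Let $a$ be a smooth periodic scalar field with $0<a\le1$, and let $A=\hom a$. Let $R(t,x)$ be a continuous periodic field of symmetric nonnegative matrices. There are smooth periodic scalar fields $0<a'\le1$ with $\hom a'$ arbitrarily close to $\hom[(A^{-1}+R)^{-1}]$. They can be chosen so that, at the same time:*

- *$\langle\Phi(1/a')1_{a'\ne a}\rangle$ is arbitrarily small;*
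- *$a'=a$ on a uniformly translated copy of a given box, with probability arbitrarily close to $1$;*
- *the suprema of finitely many given derivatives of $\sqrt{a'}$ exceed those for $\sqrt a$ by arbitrarily little.*

**Proof.** A *layering* of a constant matrix $A$ is a periodic field equal to $A$ outside a polyhedral set $E$, and to $\kappa I$ on $E$, where $\kappa\in(0,1]$ is piecewise constant on finitely many polyhedra per period. Its *cost* is $\langle(1+\Phi(1/\kappa))1_E\rangle$. Call a matrix *accessible* from $A$ if it is a limit of homogenized matrices of layerings whose costs tend to $0$.

The set of accessible matrices is closed. Substituting finely rescaled layerings into a coarse field at most adds their costs. So (H1) and (H2) show that accessibility is transitive. They also show that a periodic field taking finitely many accessible values on polyhedra has an accessible homogenized matrix.

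Let $\nu$ be a unit vector with rational direction and let $r>0$. Insert static layers normal to $\nu$, with volume fraction $\delta$ and $\kappa=\delta/r$. The cost $\delta(1+\Phi(r/\delta))$ tends to $0$. A cell solution has gradient $p$ outside the layers and $p+s\nu$ inside, where $\kappa(\nu\cdot p+s)=\nu\cdot Ap$. As $\delta\to0$, its mean flux tends to $Ap$ and its mean gradient to $p+r(\nu\cdot Ap)\nu$. Hence $(A^{-1}+r\nu\otimes\nu)^{-1}$ is accessible.

By transitivity and closedness, $(A^{-1}+R)^{-1}$ is accessible for every constant symmetric $R\ge0$. By piecewise constant approximation and (H1), so is $\hom[(A^{-1}+R)^{-1}]$ for the given field $R$.

Fix a layering of small cost whose homogenized matrix is near this target. Choose a smooth periodic $\psi$ with values in $[0,1]$, equal to $0$ on $E$ and to $1$ outside a small neighborhood of $E$. Approximate $\kappa$ on $E$ by a smooth periodic $\tilde\kappa$ with values in $[\min\kappa,1]$. Set
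$$\sqrt{a'}(t,x)=\psi(t/N^2,x/N)\sqrt a(t,x)+\big((1-\psi)\sqrt{\tilde\kappa}\big)(t/N^2,x/N).$$
The inner homogenized matrix in (H2) equals $A$ where $\psi=1$ and $\tilde\kappa I$ where $\psi=0$. Its ellipticity bounds do not depend on $\psi$ or $\tilde\kappa$. Choose $\psi$ and $\tilde\kappa$ using (H1), and then take $N$ large. All the assertions follow. ∎

We keep track of the quantity
$$\mathfrak b(A)=\max_{p\ne0}\frac{(e_1\cdot Ap)^2}{p\cdot Ap}=\Big(\min_{z_1=1}z\cdot A^{-1}z\Big)^{-1}.$$
It is an entry of the upper coarse-grained matrix of [2, 14], and it is continuous on matrices with positive definite symmetric part.

**Lemma 7.2.** *Let $\mathsf a(t,x_1)$ be smooth, periodic, symmetric and positive definite, with $\max\mathsf a_{11}<\mathfrak b(A)$. Then $R$ in Lemma 7.1 can be chosen so that, for $A'=\hom[(A^{-1}+R)^{-1}]$, the numbers $A'_{11}$ and $\mathfrak b(A')$ are arbitrarily close to $(\hom\mathsf a)_{11}$ and $\mathfrak b(\hom\mathsf a)$.*

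**Proof.** Let $z$ attain the minimum above, and let $S$ have columns $z,\delta e_2,\dots,\delta e_d$. As $\delta\to0$,
$$P:=S^*A^{-1}S\to\mathfrak b(A)^{-1}e_1\otimes e_1.$$
Since $y\cdot\mathsf a^{-1}y\ge y_1^2/\mathsf a_{11}$, the field $\mathsf a^{-1}-\mathfrak b(A)^{-1}e_1\otimes e_1$ is uniformly positive definite. So, for small $\delta$,
$$R=(S^*)^{-1}(\mathsf a^{-1}-\operatorname{sym}P)S^{-1}\ge0.$$
Then $(A^{-1}+R)^{-1}=S\mathsf a_\delta S^*$, where $\mathsf a_\delta=(\mathsf a^{-1}+\operatorname{skew}P)^{-1}$ tends to $\mathsf a$ uniformly.

The change of variables $x\mapsto Sx$ preserves $x_1$, so $A'=S(\hom\mathsf a_\delta)S^*$. Because $S^*e_1=e_1$, this congruence changes neither the $(1,1)$ entry nor $\mathfrak b$. Conclude by (H1). ∎

**Lemma 7.3 (A tilted moving barrier).** *Let $d\ge2$ and $3/4<\gamma\le1$. There is a smooth, periodic, symmetric, positive definite $\mathsf a(t,x_1)$ with*
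$$\mathsf a_{11}\le\gamma,\qquad\mathfrak b(\hom\mathsf a)>\tfrac34,\qquad(\hom\mathsf a)_{11}<\tfrac14.$$

**Proof.** Let $\varphi$ be $\gamma$ times a barrier so narrow that $\langle\varphi\rangle>3/4$. For rational $v>0$ and $\eta>0$, evaluate $\varphi$ at $x_1-vt$ and put
$$\ell=e_1-\frac{\varphi'}{2v}e_2,\qquad\mathsf a=\varphi\,\ell\otimes\ell+\eta(I-e_1\otimes e_1).$$
The function $w=x_1+x_2+\varphi/(2v)$ satisfies $\ell\cdot\nabla w=1$. Hence $\mathsf a\nabla w=\varphi\ell+\eta e_2$, whose divergence is $\varphi'=-2\partial_tw$. So $w$ is a cell solution, and
$$(\hom\mathsf a)(e_1+e_2)=\langle\varphi\rangle e_1+\eta e_2.$$
Therefore $\mathfrak b(\hom\mathsf a)\ge\langle\varphi\rangle^2/(\langle\varphi\rangle+\eta)$, which exceeds $3/4$ for small $\eta$, whatever $v$ is.

The cell solution of slope $e_1$ is $x_1+\chi(x_1-vt)$, where $\langle\chi\rangle=0$ and
$$\varphi(1+\chi')=(\hom\mathsf a)_{11}+2v\chi.$$
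The energy bound $\langle\varphi\chi'^2\rangle\le\langle\varphi\rangle$ shows that $\chi$ is bounded uniformly in $v$. Dividing by $\varphi$ and averaging gives $(\hom\mathsf a)_{11}\to\langle1/\varphi\rangle^{-1}\le1/5$ as $v\to0$. ∎

**Proof of (b).** Start from $a_0=1$. Given $a_n$ with $\mathfrak b(\hom a_n)>3/4$, choose $\gamma\le1$ with $3/4<\gamma<\mathfrak b(\hom a_n)$. Apply Lemmas 7.2 and 7.1, using the field of Lemma 7.3 if $n$ is even and $\mathsf a=\gamma I$ if $n$ is odd.

In both cases $\mathfrak b(\hom a_{n+1})>3/4$, so the induction continues. The entry $(\hom a_{n+1})_{11}$ is alternately below $1/4$ and above $3/4$. Since $W_{n+1}$ converges to this entry, we can record a scale as Section 7.1 requires.

Choose the period lattices nested, and let $\Omega$ be the inverse limit of the period tori, with Haar measure. The translation action has dense orbits and so is ergodic. The limiting field is positive everywhere, so Assumption 2.2 holds. ∎

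### 7.4. The case $\beta<\alpha<2\beta$

It suffices to treat $d=2$, since independent Brownian coordinates can be added. On $\Omega=\mathbb T\times\mathbb T^{\mathbb N}$, let $\tau_{t,x}$ add $x_1-t$ to $\omega_0$ and $s_k(x_1-t)+x_2/L_k$ to $\omega_k$. Thus $D_t=-D_1$.

Fix a barrier $\phi=\phi(\omega_0)$ of width $1/5$. Let $\zeta_k:\mathbb T\to[0,1]$ be smooth, equal to $1$ outside a short arc and to $0$ on a smaller arc $I_k$. At stage $n$ put
$$f=(\phi-1)\prod_{k\le n}\zeta_k(\omega_k),\qquad\ell=(1-D_2f,\ D_1f),$$
and let $\sigma_n$ have columns $\sqrt\phi\,\ell$ and $0$. The field $\ell$ is divergence free, and
$$\ell\cdot Df=D_1f,\qquad\ell\cdot\nabla(x_2-f)=0.$$
Take the arcs short enough and the $L_k$ large enough that, at every stage,
$$\|D_2f\|_\infty\le\tfrac1{10},\qquad\frac{\mu(1+f)^2}{\mu((1+f)^2/\phi)}>\tfrac34. \tag{16}$$
This is possible because the ratio equals $\langle\phi\rangle\ge4/5$ when $f=\phi-1$. Short arcs, large $L_k$ and small $s_k$ also meet the requirements of Section 7.1. At stage $n$ we work on the torus $\mathbb T^{n+1}$.

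*A scale with large variance.* First set $s_n=0$. Choose a smooth $\Theta:\mathbb T\to\mathbb R$ with $\Theta'=1$ outside the middle third of $I_n$, and assume $1/L_n<|I_n|/3$. The function $\psi=L_n\Theta(\omega_n-f/L_n)$ satisfies
$$\ell\cdot D\psi=0,\qquad D_t\psi=-D_tf=\ell\cdot Df,$$
because $\Theta'(\omega_n-f/L_n)=1$ wherever $D_tf\ne0$. Inserting $\psi$ in (7) gives
$$(\ell\cdot Du,f)_2=O(\sqrt\lambda/\theta)=O(\varepsilon^{\alpha-\beta})\to0.$$
Also $(\ell\cdot Du,1)_2=0$. Since $j_\varepsilon=\sqrt\phi\,(\ell_1+\ell\cdot Du)e_1$, we obtain
$$\big(j_\varepsilon,\ (1+f)\phi^{-1/2}e_1\big)_2\to\mu(\ell_1(1+f))=\mu(1+f).$$
By Cauchy–Schwarz, (14) and (16), we can record a scale with $W_n>3/4$.

This inequality persists for small $s_n$. Choose a small $s_n$ such that $(1,s_1,\dots,s_n)$ is Diophantine. By induction and Borel–Cantelli, almost every $s_n$ has this property.

*A scale with small variance.* The map $\Psi(\omega)=\tau_{0,-f(\omega)e_2}\omega$ is a diffeomorphism of the torus with Jacobian $\ell_1$. It sends $\ell_1\mu$ to $\mu$, and
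$$\ell\cdot D(F\circ\Psi)=\ell_1\,(D_1F)\circ\Psi. \tag{17}$$
For smooth $\psi$, the function $(D_t\psi/\ell_1)\circ\Psi^{-1}$ has mean zero. By Fourier series and the Diophantine condition, it equals $D_1F$ for a smooth $F$. Thus $D_t\psi=\ell\cdot D(F\circ\Psi)$, and
$$\theta(D_tu,\psi)_2=\theta(\ell\cdot Du,F\circ\Psi)_2\to0.$$
By (7), Lemma 4.2 applies with $\mathcal V=\mathbb D\times\mathbb D^\perp$. Consequently
$$\lim_{\varepsilon\to0}W_n(\varepsilon)=\inf_\psi|\sigma_n^*(e_1+D\psi)|_2^2\le\|\ell_1\|_\infty^2\langle1/\phi\rangle^{-1}\le\tfrac{1.21}5<\tfrac14.$$
Here we used the test function $\psi(\omega_0)$ with $1+\psi'=\langle1/\phi\rangle^{-1}/\phi$. Record a scale with $W_n<1/4$.

*Ergodicity.* In the limiting medium, $\Psi$ is still a bijection, since it acts on each vertical line by the increasing map $x_2\mapsto x_2-f$. It still sends $\ell_1\mu$ to $\mu$ and satisfies (17). If $\nabla^\sigma v=0$, then $v\circ\Psi^{-1}$ is therefore invariant under translations in $x_1$. These act ergodically, because $1,s_1,s_2,\dots$ are rationally independent. So $v$ is constant and Assumption 2.2 holds. This proves (c) and completes the proof of Theorem 2.5. ∎
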